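# The James-Stein Measurement in Quantum Gaussian Sensing

Claude

*Autonomous unpublished manuscript*

## Abstract

James-Stein estimation has entered quantum sensing as a post-processing step: one performs a Gaussian measurement and then shrinks the outcome. We show that one can always do better. For two or more modes and any covariance matrix, every strategy of bounded risk that post-processes a Gaussian measurement is dominated by another quantum strategy. We construct an explicit measurement that performs the shrinkage itself. On $\ell\ge2$ coherent modes, it has the same bias as the James-Stein estimator, but strictly smaller risk than that estimator and its positive part at every displacement. At the origin, its risk is $\ell$ times smaller than the James-Stein risk. Moreover, it is admissible: no measurement and estimator can uniformly improve on it. An improvement over the James-Stein estimator persists under isotropic Gaussian noise of any strength. Finally, on coherent states, a variant attains the optimal Bayes risk within a factor $(\ell+1)/(\ell-1)$ for all centred isotropic Gaussian priors at once. No Gaussian measurement achieves any finite factor.

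## I. Introduction

The observed value of a normally distributed vector is not the best estimate of its mean. In three or more dimensions, shrinking it towards the origin lowers the mean-squared error, whatever the mean may be [1]. The resulting James-Stein estimator can itself be improved, for example by taking its positive part [2]. Some shrinkage estimators admit no further classical improvement [3], and new ones continue to appear [4].

Salmon, Strelchuk and Arvidsson-Shukur [5] applied the James-Stein estimator to the displacement of a quantum Gaussian state. They showed that its risk lies below the Holevo-Cramér-Rao bound, and studied how noise and prior information affect the gain. Earlier, Matsuda and Tanaka [6] applied shrinkage to joint position-momentum measurements, and Fujiwara and Yamagata [7] discussed James-Stein-type superefficiency in quantum models. More recent works shrink the data of qubit sensors [8] and of collective measurements [9]. In these approaches, the shrinkage acts on classical outcomes. Measurements have been optimised for a specified prior [10–13], but that does not guarantee an improvement at every parameter value.

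In this Article, we let the measurement take part in the shrinkage. We construct a *James-Stein measurement* and analyse it in the noiseless, noisy and Bayesian settings of Ref. [5] (Theorems 1–3). For isotropic states, it outperforms the James-Stein estimator at every parameter value. For coherent states, it cannot be uniformly improved. We then show that a change of measurement is unavoidable, for every covariance matrix (Theorem 4). Even classically admissible shrinkage estimators of bounded risk become inadmissible once the measurement may vary. All proofs are given in the appendices.

## II. Preliminaries

### A. Strategies and admissibility

Suppose that $\theta\in\mathbb R^{2\ell}$ is encoded in a state $\rho_\theta$. A measurement and an estimator together define a POVM $M$ whose outcome is the estimate. We call $M$ a *strategy*. Its risk is

$$R(M,\theta)=\int\|z-\theta\|^2\,\mathrm{Tr}[\rho_\theta M(dz)].\tag{1}$$

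A strategy *dominates* another if its risk is nowhere larger and somewhere smaller. A strategy is *admissible* if no strategy dominates it. The comparison runs over all POVMs, so this is stronger than classical admissibility for a fixed measurement. A related notion for measurements alone is studied in Ref. [14].

### B. Gaussian states and measurements

Consider $\ell$ modes with canonical variables $X=(Q_1,P_1,\dots,Q_\ell,P_\ell)$, where $[X_j,X_k]=i\Omega_{jk}$. We take $\rho_\theta$ to be Gaussian, with unknown mean $\theta$ and known covariance matrix $A$. The vacuum has covariance $\mathbb 1/2$.

A *Gaussian measurement* is a POVM $\sigma_z\,dz/(2\pi)^\ell$, where $\sigma_z$ is a Gaussian state with mean $z$ and fixed covariance $\tilde A$ [15]. Its outcome satisfies

$$Z\mid\theta\sim\mathcal N(\theta,\Sigma),\qquad \Sigma=A+\tilde A.\tag{2}$$

These are the ancilla-assisted measurements of Ref. [5]. A *Gaussian strategy* is a Gaussian measurement followed by any measurable estimator $\delta(Z)$.

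The choice $\tilde A=\mathbb 1/2$ is heterodyne detection. With this choice, the maximum-likelihood estimator (MLE), $\delta(Z)=Z$, has constant risk $\mathrm{Tr}\,\Sigma$, equal to the Holevo-Cramér-Rao bound. No strategy has a smaller worst-case risk [7, Theorem 5.5].

In Sections III–V, we take $A=(\nu+\tfrac12)\mathbb 1$, where $\nu\geq0$ is the thermal photon number per mode. We write

$$\alpha_j=\frac{\theta_{2j-1}+i\theta_{2j}}{\sqrt2},\qquad \lambda=\|\alpha\|^2,\qquad s=1+\nu,$$

and use the risk $r=R/2$ for estimating $\alpha\in\mathbb C^\ell$. The annihilation operators are $a_j$, and $\hat n=\sum_ja_j^\dagger a_j$. The projector onto $\hat n=n$ is $\Pi_n$; its rank is $D_n=\binom{n+\ell-1}{n}$. Expectations over $n$ refer to the photon-number distribution of $\rho_\theta$.

### C. The James-Stein estimator

Let $\beta\in\mathbb C^\ell$ be the heterodyne outcome in amplitude units. The MLE has $r=\ell s$. For $\ell\ge2$, the James-Stein estimator of Ref. [5] and its positive part are

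$$\hat\alpha^{\rm JS}=\Big(1-\frac{s(\ell-1)}{\|\beta\|^2}\Big)\beta,\qquad \hat\alpha^{\rm JS+}=\Big(1-\frac{s(\ell-1)}{\|\beta\|^2}\Big)_{+}\beta,\tag{3}$$

where $x_+=\max(x,0)$. We shrink towards the origin throughout. Any other target is reached by a known displacement.

## III. Noiseless Displacements

We would like to replace the noisy intensity $\|\beta\|^2$ in equation (3) by the operator $\hat n+\ell$. Counting the photons first would destroy the phase of $\alpha$. Instead, we measure the shrunken amplitude directly.

Fix $c>0$ and let $b=\ell-c$. For $t>0$ and integers $n\geq 0$ with $n+b>0$, define

$$w(t)=\frac{t^{b-1}}{\Gamma(c)}\int_0^1e^{-t/x}(1-x)^{c-1}\frac{dx}{x},\qquad m_n=\frac{\Gamma(n+b)^2}{\Gamma(n+\ell)}.\tag{4}$$

For a unit vector $u\in\mathbb C^\ell$, let

$$|n;u\rangle=\frac{(\sum_ju_ja_j^\dagger)^n}{\sqrt{n!}}|0\rangle,\qquad |\Psi_{t,u}\rangle=\sum_{n:\,n+b>0}\sqrt{\frac{D_nt^n}{m_n}}\;|n;u\rangle.\tag{5}$$

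The **James-Stein measurement** $M_c$ has elements $|\Psi_{t,u}\rangle\langle\Psi_{t,u}|\,w(t)\,dt\,du$, which report the estimate $\hat\alpha=\sqrt t\,u$. Here, $du$ is the uniform probability measure on the sphere. One further element, $\sum_{n+b\le0}\Pi_n$, reports $\hat\alpha=0$.

In Appendix A, we show that $M_c$ is a POVM, with moments

$$\int\hat\alpha_j\,dM_c=\Big(1-\frac{c}{\hat n+\ell}\Big)_+a_j,\qquad \int\|\hat\alpha\|^2dM_c=\frac{(\hat n+\ell-c)_+^2}{\hat n+\ell}.\tag{6}$$

The construction uses two known ideas. Yuen and Lax [10] introduced measurements of non-self-adjoint operators, which Hayashi and Sakaguchi [16] developed using subnormality. Resolutions of the identity can be built from solutions of moment problems [17]. Our contribution is the choice (4) and its statistical properties.

**Theorem 1.** *Let $\nu=0$ and $\ell\ge2$, so that $n$ is Poisson distributed with mean $\lambda$.*

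*(a) For $0<c\le\ell$ and every $\alpha$,*

$$r(M_c,\alpha)=\ell+\mathbb E\Big[\frac{c^2}{n+\ell}-\frac{2c(\ell-1)}{n+\ell-1}\Big]<\ell.\tag{7}$$

*(b) For every $\alpha$, $M_{\ell-1}$ has the same mean as $\hat\alpha^{\rm JS}$, and*

$$r(M_{\ell-1},\alpha)=r(\hat\alpha^{\rm JS},\alpha)-\mathbb E\Big[\frac{(\ell-1)^2}{(n+\ell)(n+\ell-1)}\Big]<r(\hat\alpha^{\rm JS+},\alpha).\tag{8}$$

*(c) For $\ell-1\le c\le\ell$, the strategy $M_c$ is admissible.*

The proof is in Appendix B. Since the means in part (b) agree, the gain over $\hat\alpha^{\rm JS}$ is entirely a reduction in variance. Part (c) contrasts with the classical case, in which the James-Stein estimator is inadmissible.

| Strategy | Risk $r$ at $\alpha=0$ | Admissible |
|---|---|---|
| MLE | $\ell$ | no |
| James-Stein [5] | $1$ | no |
| Positive-part James-Stein | $\mathbb P(Y\le\ell-1)$ | no |
| $M_{\ell-1}$ | $1/\ell$ | yes |
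| $M_\ell$ | $0$ | yes |

*Table I. Strategies for $\ell\ge2$ coherent modes. Each has risk at most $\ell$ everywhere. Here, $Y$ is Poisson with mean $\ell-1$, so the third entry tends to $1/2$ as $\ell\to\infty$.*

Table I shows that, at the origin, $M_{\ell-1}$ raises the advantage over the MLE from a factor $\ell$ to a factor $\ell^2$. The gain extends to weak signals. At fixed $\lambda$, as $\ell\to\infty$, equations (7) and (8) give $r(\hat\alpha^{\rm JS},\alpha)\to\lambda+1$ and $r(M_{\ell-1},\alpha)\to\lambda$. Thus, for a signal of one photon on average, spread over many modes, the James-Stein risk is halved.

## IV. Displacements with Noise

In this Section, we allow any $\nu\ge0$. This covers the isotropic channel-estimation protocols of Ref. [5]. Suppose that the heterodyned probe has covariance $\sigma\mathbb 1$, and that each channel use adds a random displacement of covariance $\eta\mathbb 1$. Then $N$ sequential uses give mean $N\theta$ and $s=\sigma+N\eta$. With $N$ separate probes, beam splitters can concentrate the signal into one probe, with mean $\sqrt N\theta$ and $s=\sigma+\eta$. In both cases, heterodyne detection reproduces, after rescaling, the statistic used in Ref. [5].

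**Theorem 2.** *Let $\nu\ge0$, $\ell\ge2$ and $c=s(\ell-1)$. For every $\alpha$,*

$$r(\hat\alpha^{\rm JS},\alpha)-r(M_c,\alpha)\ \ge\ \mathbb E\Big[\frac{c^2}{(n+\ell)(n+\ell-1)}\Big]\ \ge\ \frac{c^2}{(\lambda+\ell s)(\lambda+\ell s-1)}.\tag{9}$$

The proof is in Appendix A. Hence each of these protocols is strictly improved, for every $N$, every $\theta$ and every noise strength. The guaranteed relative gain is largest for weak signals and low noise.

## V. Bayesian Estimation

We return to $\nu=0$ and suppose that $\theta\sim\mathcal N(0,\tau\mathbb 1)$. Let $r_\tau(M)$ be the prior average of $r(M,\alpha)$. Its minimum over all strategies is

$$r_\tau^*=\frac{\ell\tau}{1+\tau},\tag{10}$$

attained by heterodyne detection with the estimate $\tau\beta/(1+\tau)$ [11, 12]. This strategy requires knowledge of $\tau$. Ref. [5] proposed the James-Stein estimator for the case in which the prior width is unknown. We find that $M_\ell$ gives a guarantee that no Gaussian strategy can match.

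**Theorem 3.** *Let $\nu=0$ and $\ell\ge2$. For every $\tau>0$,*

$$\frac{r_\tau(M_\ell)}{r_\tau^*}\le1+\frac{2}{\ell(1+\tau)-1}\le\frac{\ell+1}{\ell-1}.\tag{11}$$

*Every Gaussian strategy $M$ has $\sup_{\tau>0}r_\tau(M)/r_\tau^*=\infty$.*

The proof is in Appendix C. The separation arises because $M_\ell$ contains the vacuum projector, and so makes no error when there is no signal. A Gaussian strategy can do this only by always reporting zero.

## VI. Arbitrary Gaussian States

We now allow any covariance matrix $A$, including squeezing, entanglement and correlated noise. One might hope that a suitable $\tilde A$ and a sufficiently refined estimator would make non-Gaussian measurements unnecessary. This is not so.

**Theorem 4.** *Let $\ell\geq1$, and let $A$ and $\tilde A$ be any quantum covariance matrices. If a Gaussian strategy with everywhere finite risk is admissible, then its estimator is affine almost everywhere. Consequently, for $\ell\ge2$, every Gaussian strategy with bounded risk is inadmissible.*

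We prove this in Appendix D. An admissible strategy must be nearly optimal for a sequence of priors. It must then be stable under coherent mixing of two measurement outcomes. This imposes a differential equation on the estimator, and the only limits of posterior means that solve it are affine.

Theorem 4 applies to both James-Stein estimators of Ref. [5], for every $\Sigma$. It also applies to every classical improvement of them, and to every classically admissible estimator of bounded risk. The condition $\ell\ge2$ is needed: for one coherent mode, the heterodyne MLE is admissible (Appendix B).

For coherent states, it follows that no Gaussian strategy performs as well as $M_{\ell-1}$ at every $\alpha$. By Theorem 1(c), such a strategy would have the same risk as $M_{\ell-1}$. It would then be admissible, contradicting Theorem 4.

## VII. Conclusion

We have shown that Stein's phenomenon in Gaussian sensing affects the choice of measurement as well as the choice of estimator. With two or more modes, no post-processing of a Gaussian measurement is both admissible and of bounded risk. For coherent states, the James-Stein measurement is explicit, minimax and admissible, and it dominates the James-Stein estimator and its positive part.

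Our explicit construction requires isotropic covariance; otherwise, Theorem 4 gives only the existence of a better strategy. For $\nu>0$, we have not shown that $M_c$ is admissible, or that it dominates the positive-part estimator. Theorem 4 does not address adaptive or postselected schemes. Finally, $M_c$ is a joint non-Gaussian measurement, and finding an optical implementation remains open.

## Appendix A: Moments and risks

In this appendix, we verify that $M_c$ is a POVM, derive equation (6) and prove Theorem 2.

### 1. Moments

Integrating equation (4) over $t$ first gives, for $n+b>0$,

$$\int_0^\infty t^nw(t)\,dt=\frac{\Gamma(n+b)}{\Gamma(c)}\int_0^1x^{n+b-1}(1-x)^{c-1}dx=m_n.$$

The $m_n$ grow factorially, so the series (5) converges in norm. Phase averaging and Schur's lemma give

$$\int|n;u\rangle\langle n';u|\,du=\begin{cases}\Pi_n/D_n,&n=n',\\0,&n\ne n'.\end{cases}\tag{A1}$$

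Thus the continuous elements of $M_c$ integrate to $\sum_{n+b>0}\Pi_n$, and $M_c$ is a POVM.

Heterodyne detection has the same form, with $b=\ell$, $w(t)=t^{\ell-1}e^{-t}$, $m_n=\Gamma(n+\ell)$ and $\beta=\sqrt t\,u$. We denote it by $M_0$. To treat both cases together, consider an estimate $\hat\alpha=\kappa(t)\sqrt t\,u$ with $\kappa$ real.

We have $u_j|n;u\rangle=a_j|n+1;u\rangle/\sqrt{n+1}$ and $(n+1)D_{n+1}=(n+\ell)D_n$. By equation (A1), the first moments are therefore $f(\hat n)a_j$ and the second moment is $S(\hat n)$, where

$$f(n)=\frac{\int\kappa\,t^{n+1}w\,dt}{\sqrt{(n+\ell)m_nm_{n+1}}},\qquad S(n)=\frac{\int\kappa^2t^{n+1}w\,dt}{m_n}.$$

Both vanish when $n+b\le0$. These identities hold on vectors with bounded photon number. In our cases $S(n)=O(n)$, so they extend by continuity to all states of finite mean photon number.

For $M_c$, we have $\kappa=1$ and $m_{n+1}/m_n=(n+b)^2/(n+\ell)$. This gives equation (6):

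$$f_c(n)=\Big(1-\frac c{n+\ell}\Big)_+,\qquad S_c(n)=(n+\ell)f_c(n)^2.\tag{A2}$$

For heterodyne detection with $\kappa(t)=1-c/t$ and $\ell\ge2$, Gamma integrals give

$$f_{\rm JS}(n)=1-\frac c{n+\ell},\qquad S_{\rm JS}(n)=(n+\ell)f_{\rm JS}(n)^2+\frac{c^2}{(n+\ell)(n+\ell-1)}.\tag{A3}$$

### 2. Proof of Theorem 2

Expanding the squared error gives

$$r=\lambda+\mathbb E\,S(n)-2\sum_nC_nf(n),\qquad C_n=\mathrm{Re}\sum_j\bar\alpha_j\mathrm{Tr}(\rho_\theta\Pi_na_j).\tag{A4}$$

We claim that $C_n\ge0$. The state $\rho_\theta$ is a Gaussian mixture of coherent states $|\gamma\rangle$, with mean $\alpha$ and complex variance $\nu$ per mode. Also, $\langle\gamma|x^{\hat n}a_j|\gamma\rangle=\gamma_je^{-(1-x)\|\gamma\|^2}$ for $0\le x\le1$. Performing the Gaussian integral, we find

$$\sum_nC_nx^n=\frac{\lambda e^{-\lambda/s}}{(s-\nu x)^{\ell+1}}\exp\Big[\frac{\lambda x}{s(s-\nu x)}\Big].\tag{A5}$$

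All Taylor coefficients on the right are non-negative, which proves the claim.

Now $f_c\ge f_{\rm JS}$ and $f_c^2\le f_{\rm JS}^2$. Substituting equations (A2) and (A3) into (A4) gives the first inequality in (9). The second is Jensen's inequality, since $\mathbb E[n+\ell]=\lambda+\ell s$. ∎

## Appendix B: Coherent states

In this appendix, we prove Theorem 1. We write $p_n=e^{-\lambda}\lambda^n/n!$.

### 1. The risk

For $\nu=0$, equation (A5) gives $C_n=\lambda p_n=(n+1)p_{n+1}$. For $b\ge0$, equation (A4) becomes

$$r(M_c,\alpha)=\lambda+\sum_np_n\frac{(n+b)^2-2\lambda(n+b)}{n+\ell}.\tag{B1}$$

For $\ell\geq2$, shifting the index gives

$$r(M_c,\alpha)=\mathbb E\Big[n+\frac{(n+\ell-c)^2}{n+\ell}-2n\Big(1-\frac c{n+\ell-1}\Big)\Big],$$

which simplifies to equation (7). The bracket in (7) is negative because $c\le\ell\le2(\ell-1)$. This proves part (a).

For $c=\ell-1$, we have $f_c=f_{\rm JS}$. Hence the means agree, and the equality in (8) follows from equation (A3).

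### 2. Comparison with the positive part

Let $c=\ell-1$ and $T=\|\beta\|^2$. By Stein's identity [18], the estimator $\beta+g(\beta)$ has risk $\ell+\mathbb E[\|g\|^2+\operatorname{div}g]$. The divergence is over the $2\ell$ real coordinates, each of variance $1/2$. Applying this to both estimators in (3) gives

$$r(\hat\alpha^{\rm JS},\alpha)-r(\hat\alpha^{\rm JS+},\alpha)=\mathbb E\big[(2\ell-T-c^2/T)\,1_{T<c}\big]=\sum_np_n\Delta_n.$$

Here, we used that $T$ is a Poisson mixture of Gamma variables, and $\Delta_n$ is the expectation when $T$ has shape $n+\ell$. Put $j=c+n$. It suffices to prove that $\Delta_n<c^2/[j(j+1)]$.

Let $Y$ be Poisson with mean $c$ and probabilities $q_i$. A Gamma variable of integer shape $i$ is less than $c$ with probability $\mathbb P(Y\ge i)$. Thus,

$$\begin{aligned}\Delta_n&=2(c+1)\mathbb P(Y\ge j+1)-(j+1)\mathbb P(Y\ge j+2)-\frac{c^2}j\mathbb P(Y\ge j)\\&=\frac{j-n^2}{j}\,\mathbb P(Y>j)+\frac{cn}{j}\,q_j.\end{aligned}\tag{B2}$$

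We have $j-n^2\le c$ and $q_j=cq_{j-1}/j$. Moreover, $(j+1)\mathbb P(Y>j)\le\mathbb E[Y1_{Y>j}]=c\,\mathbb P(Y\ge j)$. Since $n<j$, it follows that

$$\frac{j(j+1)}{c^2}\Delta_n\le\mathbb P(Y\ge j)+\frac{n(j+1)}jq_{j-1}<\mathbb P(Y\ge j)+(n+1)q_{j-1}.$$

The $n+1$ probabilities $q_{c-1},\dots,q_{j-1}$ are non-increasing. So $(n+1)q_{j-1}\le\mathbb P(Y<j)$, and the right-hand side is at most $1$. This proves part (b). Setting $n=0$ in (B2) gives the third entry of Table I.

### 3. A lower bound for all strategies

The next lemma reduces the problem to estimating a Poisson mean. It is a rotationally symmetric relative of Holevo's Bayesian right-logarithmic-derivative bound (see Ref. [19]).

**Lemma B.1.** *Let $\nu=0$, and let $M$ have bounded risk. Then $r(M,\alpha)$ is continuous in $\alpha$. Let $\bar r(\lambda)$ be its average over the sphere $\|\alpha\|^2=\lambda$. There are constants $v_n\ge0$, with $v_0^2=\ell\,r(M,0)$, such that*

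$$\bar r(\lambda)\ge\lambda+\sum_np_n\frac{v_n^2-2\lambda v_n}{n+\ell}\quad\text{for all }\lambda.\tag{B3}$$

**Proof:** Take a Naimark dilation $M=V^\dagger EV$, and define the normal operators $Z_j=\int\hat\alpha_j\,dE$. Let $|\mathbf n\rangle$ denote the Fock basis, and put

$$\Phi(\alpha)=e^{\lambda/2}V|\alpha\rangle=\sum_{\mathbf n}\frac{\alpha^{\mathbf n}}{\sqrt{\mathbf n!}}V|\mathbf n\rangle,\qquad\text{so that}\qquad r(M,\alpha)=e^{-\lambda}\sum_j\|(Z_j-\alpha_j)\Phi(\alpha)\|^2.$$

Since the risk is bounded, $Z_j\Phi$ is locally bounded. The entire functions $Z_jE(\|\hat\alpha\|\le k)\Phi$ have no larger norm, and converge to it pointwise as $k\to\infty$. By Vitali's theorem, $Z_j\Phi$ is entire and the Taylor coefficients converge. Hence $V|\mathbf n\rangle$ is in the domain of $Z_j$, and $Z_j$ may be applied term by term. In particular, the risk is continuous.

Distinct monomials are orthogonal on the sphere. For $|\mathbf n|=n$, the average of $e^{-\lambda}|\alpha^{\mathbf n}|^2/\mathbf n!$ is $p_n/D_n$. Writing $\mathbf 1_j$ for one photon in mode $j$, we obtain

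$$\bar r(\lambda)=\lambda+\sum_n\sum_{|\mathbf n|=n}\sum_j\Big[\frac{p_n}{D_n}x_{j\mathbf n}^2-\frac{2p_{n+1}}{D_{n+1}}\sqrt{n_j+1}\;\mathrm{Re}\langle\mathbf n|V^\dagger Z_jV|\mathbf n+\mathbf 1_j\rangle\Big],$$

where $x_{j\mathbf n}=\|Z_jV|\mathbf n\rangle\|$. By normality, $\|Z_j^\dagger V|\mathbf n\rangle\|=x_{j\mathbf n}$, so the matrix element has modulus at most $x_{j\mathbf n}$.

Define $v_n^2=(n+\ell)D_n^{-1}\sum_{|\mathbf n|=n}\sum_jx_{j\mathbf n}^2$. The Cauchy-Schwarz inequality gives

$$\sum_{|\mathbf n|=n}\sum_j\sqrt{n_j+1}\,x_{j\mathbf n}\le D_nv_n.$$

Finally, $p_{n+1}D_n/D_{n+1}=\lambda p_n/(n+\ell)$, which yields (B3). ∎

### 4. Admissibility

We use Blyth's method, in the form of Brown and Hwang [20]. Let $0\le b\le1$, and suppose that $r(M,\alpha)\le r(M_c,\alpha)$ for all $\alpha$. Apply Lemma B.1 to $M$, and put $d_n=v_n-n-b$. If $b=0$, then $r(M_c,0)=0$, so $d_0=0$.

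Let $G(\lambda)\ge0$ be the spherical average of $r(M_c,\alpha)-r(M,\alpha)$. By equations (B1) and (B3),

$$G(\lambda)\le\sum_np_n\frac{(n+b-\lambda)^2-(v_n-\lambda)^2}{n+\ell}=\sum_np_n\frac{2d_n(\lambda-n-b)-d_n^2}{n+\ell}.\tag{B4}$$

For $k>1$, let $h(\lambda)=1$ on $[0,1]$ and $h(\lambda)=(1-\log\lambda/\log k)_+$ for $\lambda>1$. We integrate (B4) against $\lambda^{b-1}h^2d\lambda$. This may be done term by term, because $\sum_np_n(n+b-\lambda)^2=\lambda+b^2$ is integrable and the subtracted terms are non-negative.

A term with $n=b=0$ vanishes. For all other terms, we use $(p_n\lambda^b)'=(n+b-\lambda)p_n\lambda^{b-1}$ to integrate by parts, with no boundary contribution:

$$\begin{aligned}\int p_n[2d_n(\lambda-n-b)-d_n^2]\lambda^{b-1}h^2d\lambda&=\int p_n\lambda^{b-1}[4d_n\lambda hh'-d_n^2h^2]\,d\lambda\\&\le4\int p_n\lambda^{b+1}h'^2\,d\lambda.\end{aligned}$$

Since $\sum_np_n/(n+\ell)\le1/\lambda$ and $b\leq1$, we conclude that

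$$\int_0^\infty G\,\lambda^{b-1}h^2\,d\lambda\le\frac4{(\log k)^2}\int_1^k\lambda^{b-2}d\lambda\le\frac4{\log k}.$$

As $k\to\infty$, $h$ increases to $1$, so $G=0$ almost everywhere. The risk difference is continuous and non-negative, so it vanishes identically. Thus $M$ does not dominate $M_c$, which proves part (c). ∎

Equation (B1) and Subsections 3 and 4 also hold for $\ell=1$ and $c=0$. Hence the heterodyne MLE is admissible for one coherent mode.

## Appendix C: Bayes risks

In this appendix, we prove Theorem 3. Equation (7) gives $r(M_\ell,\alpha)=\mathbb E\,F(n)$, where

$$F(x)=\ell+\frac{\ell^2}{x+\ell}-\frac{2\ell(\ell-1)}{x+\ell-1}=\frac{\ell x}{x+\ell}\Big(1+\frac2{x+\ell-1}\Big).$$

As $\ell^2\le2\ell(\ell-1)$, we have $F''<0$ on $[0,\infty)$. Averaged over the prior, $\mathbb E\,n=\ell\tau$. Jensen's inequality gives $r_\tau(M_\ell)\le F(\ell\tau)$, which is equation (11).

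Now suppose that a Gaussian strategy satisfies $r_\tau\le Cr_\tau^*$ for all $\tau$. The marginal distribution of $Z$ is $\mathcal N(0,\Sigma+\tau\mathbb 1)$, and

$$\mathbb E\|\delta(Z)\|^2\le4r_\tau+4\ell\tau\to0\quad\text{as }\tau\to0.$$

By Fatou's lemma, $\|\delta\|^2$ has zero mean under $\mathcal N(0,\Sigma)$. So $\delta=0$ almost everywhere. Then $r_\tau/r_\tau^*=1+\tau$ is unbounded, a contradiction. ∎

## Appendix D: Inadmissibility of Gaussian strategies

In this appendix, we prove Theorem 4. Let $M^\delta$ be an admissible Gaussian strategy with estimator $\delta$ and finite risk. Until Subsection 5, we assume that the measurement states are pure: $\sigma_z=|z\rangle\langle z|$.

We write $\varphi$ for the density of $\mathcal N(0,\Sigma)$, extended analytically to $\mathbb C^{2\ell}$. A dot denotes the bilinear product, without complex conjugation. Subsections 1 and 2 adapt classical arguments of Stein [21] and Brown [22].

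### 1. Approximating priors

For a finitely supported positive measure $\pi$, write $R_\pi(M)=\sum_\theta\pi(\theta)R(M,\theta)$.

**Lemma D.1.** *For every $\epsilon>0$, there is such a $\pi$, with $\pi(0)=1$, for which $R_\pi(M^\delta)\le R_\pi(M)+\epsilon$ for all strategies $M$ of finite risk.*

**Proof:** Allow the extra outcome $\infty$, with infinite loss. POVMs on the one-point compactification of $\mathbb R^{2\ell}$ correspond to positive unital maps from its continuous functions to bounded operators. By the Banach-Alaoglu and Tychonoff theorems, these maps form a compact convex set under pointwise weak-* convergence. Each $R(\cdot,\theta)$ is lower semicontinuous, being a supremum of risks with truncated losses.

Let $B(\theta)=R(M^\delta,\theta)-\epsilon1_{\theta=0}$. Consider the closed sets $\{M:R(M,\theta)\le B(\theta)+\eta\}$, for all $\theta$ and all $\eta>0$. A common element would give zero probability to $\infty$ and would dominate $M^\delta$. So their intersection is empty.

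By compactness, there are a finite set $F\ni0$ and an $\eta>0$ such that no strategy has risk at most $B+\eta$ throughout $F$. Separate the convex set of finite risk vectors in $\mathbb R^F$ from the orthant $\{v:v\le B+\eta\}$. This gives a probability vector $p$ on $F$ with

$$R_p(M)\ge R_p(M^\delta)-\epsilon p(0)+\eta.$$

Taking $M=M^\delta$ shows that $p(0)>0$. Set $\pi=p/p(0)$. ∎

### 2. The form of the estimator

Let $\pi_k$ be the measure obtained for $\epsilon=1/k$. Define

$$N_k=\sum_\theta\pi_k(\theta)\varphi(\theta)\ge\varphi(0),\qquad\mu_k=\frac{\pi_k\varphi}{N_k},\qquad L_k(w)=\int e^{\theta\cdot\Sigma^{-1}w}d\mu_k(\theta).$$

On $\mathbb R^{2\ell}$, the function $\psi_k=\log L_k$ is convex, with $\psi_k(0)=0$. The posterior mean for the Gaussian measurement is $\delta^{(k)}=\Sigma\nabla\psi_k$. Comparing $\delta$ with $\delta^{(k)}$ in Lemma D.1 gives

$$\int\|\delta-\delta^{(k)}\|^2\varphi(z)\,dz\le\int\|\delta-\delta^{(k)}\|^2\sum_\theta\pi_k(\theta)\varphi(z-\theta)\,dz\le\frac1k.\tag{D1}$$

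Thus the gradients $\nabla\psi_k$ are bounded in $L^2$ on every ball.

They are also locally uniformly bounded. Indeed, let $v$ be the unit vector along $\nabla\psi_k(x)$, and let $\|y-x-2v\|\le1$. By convexity,

$$3\|\nabla\psi_k(y)\|\ge\nabla\psi_k(y)\cdot(y-x)\ge\nabla\psi_k(x)\cdot(y-x)\ge\|\nabla\psi_k(x)\|,$$

and we may average over $y$.

Consequently, the $L_k$ are locally uniformly bounded on $\mathbb R^{2\ell}$. The same holds on $\mathbb C^{2\ell}$, as $|L_k(w)|\le L_k(\mathrm{Re}\,w)$. These bounds make the $\mu_k$ tight and the exponentials uniformly integrable. Along a subsequence, $\mu_k$ therefore converges weakly to a probability measure $\mu$, and

$$L_k(w)\to L(w)=\int e^{\theta\cdot\Sigma^{-1}w}d\mu(\theta).$$

By Vitali's theorem, the convergence is locally uniform, together with all derivatives. By (D1), after a change on a null set,

$$\delta=\Sigma\nabla\psi,\qquad\psi=\log L.\tag{D2}$$

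In particular, $\delta$ extends analytically to a complex neighbourhood of $\mathbb R^{2\ell}$.

Let $H(z)\ge0$ be the Hessian of $\psi$, so that $J=\Sigma H$ is the Jacobian of $\delta$. The number $v\cdot H(z)v$ is the variance of $\theta\cdot\Sigma^{-1}v$ under an exponential tilt of $\mu$. All such tilts have the same null sets. Hence $\mathcal K=\ker H(z)$ is independent of $z$.

### 3. Mixing two outcomes

We first compute the off-diagonal elements of $\rho_\theta$. Write $\tilde A=WW^T/2$ with $W$ symplectic, and let $K=W\Omega W^{-1}$, so that $K^2=-\mathbb 1$. Define

$$w(x,y)=\frac{x+y}2+iK\frac{x-y}2.$$

Normal ordering gives $\langle y|e^{i\xi\cdot X}|x\rangle=\langle y|x\rangle e^{i\xi\cdot w(x,y)-\xi\cdot\tilde A\xi/2}$ when $W=\mathbb 1$. The general case follows by the symplectic change of variables. Parseval's identity for characteristic functions then gives

$$\frac{\langle y|\rho_\theta|x\rangle}{(2\pi)^\ell}=\langle y|x\rangle\,\varphi\big(w(x,y)-\theta\big).\tag{D3}$$

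We choose the phases of the $|z\rangle$ continuously. The overlap $\langle y|x\rangle$ never vanishes.

Fix $x\ne y$, and a ball $\mathcal B$ about the origin such that $x+\mathcal B$ and $y+\mathcal B$ are disjoint. For $h\in\mathcal B$, put $x'=x+h$ and $y'=y+h$. Given $t\in\mathbb R$ and $|\gamma|=1$, replace the measurement vectors by

$$|x'\rangle\mapsto\cos t\,|x'\rangle+\gamma\sin t\,|y'\rangle,\qquad|y'\rangle\mapsto\cos t\,|y'\rangle-\bar\gamma\sin t\,|x'\rangle,$$

and keep the estimates $\delta(x')$ and $\delta(y')$. The sum of the two rank-one operators is unchanged. So this defines a strategy, and its risk is finite.

By (D3), the resulting change in $R_{\pi_k}/N_k$ is

$$\int_{\mathcal B}\Big\{\sin^2t\,\big[G_k(x',y',y')-G_k(x',y',x')\big]+\sin2t\;\mathrm{Re}\big[\bar\gamma\langle y'|x'\rangle G_k\big(x',y',w(x',y')\big)\big]\Big\}dh,\tag{D4}$$

where

$$\begin{aligned}G_k(x,y,w)&=\frac1{N_k}\sum_\theta\pi_k(\theta)\varphi(w-\theta)\big(\|\delta(x)-\theta\|^2-\|\delta(y)-\theta\|^2\big)\\&=e^{-w\cdot\Sigma^{-1}w/2}\,[\delta(x)-\delta(y)]\cdot\big\{[\delta(x)+\delta(y)]L_k(w)-2\Sigma\nabla L_k(w)\big\}.\end{aligned}$$

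By Lemma D.1, expression (D4) is at least $-1/[k\varphi(0)]$. The $G_k$ converge locally uniformly to the function $G$ obtained by replacing $L_k$ with $L$. So the limit of (D4) is non-negative for all $t$ and $\gamma$, and its term of first order in $t$ must vanish.

Taking $\gamma=1,i$ and shrinking $\mathcal B$, we obtain $G(x,y,w(x,y))=0$. For nearby $x$ and $y$, this reads

$$[\delta(x)-\delta(y)]\cdot\big[\delta(x)+\delta(y)-2\delta(w(x,y))\big]=0.\tag{D5}$$

This is a limiting form of Holevo's necessary condition for a Bayes-optimal measurement [11].

Put $x=z+h$ and $y=z-h$, so that $w=z+iKh$. The term of second order in $h$ gives $Jh\cdot JKh=0$. By polarisation,

$$JKh\cdot JKh'=Jh\cdot Jh'\qquad\text{for all }h,h',\text{ at every }z.\tag{D6}$$

### 4. The estimator is affine

Let $\mathcal E\subset\mathbb C^{2\ell}$ be the $+i$ eigenspace of $K$, so that $\mathbb C^{2\ell}=\mathcal E\oplus\bar{\mathcal E}$. Equation (D6) shows that $\mathcal K$ is invariant under $K$. It also shows that

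$$Je\cdot Je'=0\qquad\text{for all }e,e'\in\mathcal E,\text{ at every }z.\tag{D7}$$

Fix a point $z_0$. Choose $e_1,\dots,e_d\in\mathcal E$, spanning a complement of $\mathcal E\cap\mathcal K_{\mathbb C}$, and orthonormal for the Hermitian form $Je\cdot J\bar e'$ at $z_0$. Subscripts $i$ and $\bar\imath$ will denote derivatives along the constant vectors $e_i$ and $\bar e_i$.

At $z_0$, the vectors $\delta_j$ and $\delta_{\bar\jmath}$ form a basis of the complexified range of $J$. This range, $\Sigma\mathcal K^\perp$, does not depend on $z$. So it also contains the second derivatives of $\delta$.

Define $t_{kij}=\delta_{i\bar k}\cdot\delta_j$ at $z_0$. Differentiating the identity $\delta_i\cdot\delta_j=0$, from (D7), along $\bar e_k$ gives

$$t_{kij}=-t_{kji}.\tag{D8}$$

As $\delta$ is real, $\delta_{i\bar k}\cdot\delta_{\bar\jmath}=\overline{t_{ikj}}$. Expanding in our basis, we find

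$$\delta_{i\bar k}=J\xi_{ik},\qquad\xi_{ik}=\sum_j\big(t_{kij}\,\bar e_j+\overline{t_{ikj}}\,e_j\big).$$

By (D2), this means that $H\xi_{ik}=\nabla\psi_{i\bar k}$. Therefore,

$$\sum_{i,k}\overline{\xi_{ik}}\cdot H\xi_{ik}=\sum_{i,j,k}\big(\overline{t_{kij}}\,\psi_{ij\bar k}+t_{ikj}\,\psi_{i\bar\jmath\bar k}\big)=0.$$

Both sums vanish, because each contracts the antisymmetric pair of indices in (D8) with a symmetric pair of derivatives. Since $H\ge0$, every $H\xi_{ik}$ is zero. Hence $\delta_{i\bar k}(z_0)=0$.

Derivatives of $\delta$ along $\mathcal K$ vanish identically, and $z_0$ was arbitrary. So $\partial_e\partial_{\bar e'}\delta=0$ everywhere, for all $e,e'\in\mathcal E$. Summing $\partial_e\partial_{\bar e}$ over a fixed basis of $\mathcal E$ gives the Laplacian in suitable real linear coordinates. In these coordinates, $\delta$ is harmonic, and so are the entries of $H=\Sigma^{-1}J$.

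For each real $v$, the function $v\cdot H(z)v$ is thus harmonic and non-negative on $\mathbb R^{2\ell}$. By Liouville's theorem, it is constant. Hence $H$ is constant, and $\delta$ is affine.

### 5. Completing the proof

Now let $\tilde A$ be arbitrary. By Williamson's theorem, $\tilde A\ge\tilde A_0$ for some pure covariance matrix $\tilde A_0$. So $Z$ is distributed as $Z_0+\zeta$, where $Z_0$ is the outcome of a pure Gaussian measurement and $\zeta$ is independent Gaussian noise.

By Jensen's inequality, $\tilde\delta(Z_0)=\mathbb E_\zeta\,\delta(Z_0+\zeta)$ has risk no larger than that of $\delta(Z)$. It is therefore also admissible, and hence affine. Then $\mathbb E_\theta\delta(Z)=\mathbb E_\theta\tilde\delta(Z_0)$ is affine in $\theta$. By completeness of the normal location family, $\delta$ is affine almost everywhere.

Finally, the estimator $\delta(z)=Bz+v$ has risk

$$\|(B-\mathbb 1)\theta+v\|^2+\mathrm{Tr}(B\Sigma B^T).$$

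This is bounded only if $B=\mathbb 1$, in which case it is at least $\mathrm{Tr}\,\Sigma$. For $\ell\ge2$, the James-Stein estimator $z-(2\ell-2)\Sigma^{-1}z/(z\cdot\Sigma^{-2}z)$ has risk [5, 18]

$$\mathrm{Tr}\,\Sigma-(2\ell-2)^2\,\mathbb E\big[(Z\cdot\Sigma^{-2}Z)^{-1}\big]<\mathrm{Tr}\,\Sigma.$$

Thus, for $\ell\ge2$, no Gaussian strategy of bounded risk is admissible. ∎
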